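\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ep}{\varepsilon}

\title{Tails of sequences and weight modules of locally finite Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the simple weight modules with finite dimensional weight spaces over the finitary Lie algebras $\mf{sl}(\infty)$, $\mf{so}(\infty)$, $\mf{sp}(\infty)$ and over the diagonal Lie algebras $\mf{sl}(n^\infty)$, $\mf{so}(n^\infty)$, $\mf{sp}(n^\infty)$. This extends the theorem of Fernando and Mathieu to infinite rank. We assume no bound on multiplicities, no integrability, and nothing about annihilators. The finitary case is governed by a quiver attached to a weight. The diagonal case reduces to it through a category equivalence, which places one finitary Lie algebra at each tail class of sequences.
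\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\FF$ is algebraically closed and has characteristic $0$. ``Almost all'' means all but finitely many.

An example shows what kind of module we are after. Fix $n\geq 2$ and let $X$ be the set of infinite sequences in the letters $1,\dots,n$. A \emph{$k$-block} is the set of all sequences with a given tail after position $k$. A \emph{tail class} is the set of all sequences that eventually agree with a given one. The Lie algebra $\mf{sl}(n^\infty)=\bigcup_k\mf{sl}(n^k)$ acts on the vector space with basis $X$: for words $u,w$ of length $k$, the matrix unit $E_{uw}$ replaces the prefix $w$ by $u$. Each tail class $O$ spans a simple submodule. Hennig and Sierra \cite{HS} parameterise the natural representations of $\mf{sl}(n^\infty)$ by tails of sequences in $\mathbb P^{n-1}$, and these submodules correspond to sequences of coordinate points.

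Now take variables $z_y$ for $y\in O$, and let $E_{uw}$ act as $\sum_s z_{us}\,\partial/\partial z_{ws}$. For $x\in O$ and $t\in\FF\smallsetminus\ZZ$, the monomials
\[ z_x^{\,t-d}z_{y_1}\cdots z_{y_d}\qquad (d\geq 0,\ y_i\neq x)\]
span a simple module with one-dimensional weight spaces. It is not integrable, so its annihilator is zero by \cite[Corollary~3.2]{PP}. The results of \cite{HS} concern nonzero annihilators and do not apply to it. Nevertheless it lives on a tail class.

By a \emph{Harish-Chandra module} we mean a direct sum of finite dimensional weight spaces for the subalgebra of diagonal matrices. For finite dimensional reductive Lie algebras, the simple Harish-Chandra modules were classified by Fernando \cite{F} and Mathieu \cite{M}. Fernando showed that each is the simple quotient of a module parabolically induced from a \emph{cuspidal} module, one on which all root vectors act bijectively. Mathieu determined the cuspidal modules. We solve the same problem in infinite rank.

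The answer for diagonal Lie algebras rests on the answer for finitary ones. Let $\mf g$ be $\mf{sl}(\infty)$, $\mf{so}(\infty)$ or $\mf{sp}(\infty)$, and let $\Omega$ index the weights of its natural module. A \emph{height function} is a map $h:\Omega\to\ZZ$ with finite fibres, which is required to be odd in the orthogonal and symplectic cases. It grades $\mf g$, and so gives a decomposition $\mf g=\mf n^-\oplus\mf l\oplus\mf n$. The simple factors of $\mf l$ are finite dimensional, but there may be infinitely many of them. For a simple weight $\mf l$-module $C$, let $L_h(C)$ be the simple quotient of $U(\mf g)\otimes_{U(\mf l\oplus\mf n)}C$.

\begin{theorem}\label{ithm:fin}
The simple Harish-Chandra modules over $\mf{sl}(\infty)$, $\mf{so}(\infty)$ and $\mf{sp}(\infty)$ are exactly the following.
\begin{enumerate}
\item The modules $L_h(C)$, where $h$ is a height function and $C$ is a restricted tensor product of simple Harish-Chandra modules over the simple factors of $\mf l$. The product is taken along weight vectors, almost all of which span their weight spaces.
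\item The simple weight modules whose weight spaces are all one-dimensional.
\end{enumerate}
\end{theorem}

The factors in (1) are known by \cite{F,M}. The multiplicity-free modules in (2) were classified by Grantcharov and Penkov \cite{GP}. The two families overlap.

Next let $\mf g_\infty$ be $\mf{sl}(n^\infty)$, $\mf{so}(n^\infty)$ or $\mf{sp}(n^\infty)$. This algebra has no root decomposition. To each tail class $O$ we attach a finitary simple Lie algebra $\mf g_O$, the \emph{stalk} at $O$, and to each block $B\subset O$ a finite dimensional subalgebra $\mf s_B\subset\mf g_O$. The stalks are not subalgebras of $\mf g_\infty$. Call a module over the direct sum of the stalks \emph{smooth} if, for each $k$, every vector is killed by $\mf s_B$ for almost all $k$-blocks $B$.

\begin{theorem}\label{ithm:equiv}
The category of weight $\mf g_\infty$-modules is equivalent to the category of smooth weight modules over $\bigoplus_O\mf g_O$. The equivalence preserves the underlying vector space and its weight spaces.
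\end{theorem}

Together these results classify the simple Harish-Chandra modules over all three diagonal algebras (Theorem~\ref{thm:diag}). Here is the statement for $\mf{sl}(n^\infty)$, where every stalk is $\mf{sl}(\infty)$.

\begin{theorem}\label{ithm:sl}
Consider the following data:
\begin{enumerate}
\item on each tail class, a total order that embeds in $\ZZ$;
\item finitely many disjoint finite intervals $K$ in all, each with $|K|\geq2$ and each carrying a simple cuspidal Harish-Chandra module over $\mf{gl}(K)$;
\item an $\FF$-valued function $\lambda$ on the remaining points of $X$ such that, for each $k$, almost every $k$-block lies in an interval on which $\lambda$ is defined and constant.
\end{enumerate}
Induce these data parabolically to $\bigoplus_O\mf g_O$ and take the simple quotient. The result is a simple Harish-Chandra module over $\mf{sl}(n^\infty)$, and every such module arises in this way.
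\end{theorem}

Weight modules of direct limit Lie algebras were first studied systematically by Dimitrov and Penkov \cite{DP}. We use the division of roots into injective and locally nilpotent ones developed in \cite{F,DMP,DP}. The closest earlier result is that of \cite{GP}, which classifies the simple modules with \emph{uniformly bounded} multiplicities in the finitary case. A classification without that bound is reported in \cite{GP} to have been sketched in talks by Dimitrov. We know of no written account of it, and of no earlier classification for diagonal Lie algebras. Theorem~\ref{ithm:equiv} is related to the appearance of evaluation modules among the weight modules of current algebras \cite{BLL}.

Part~\ref{P1} (Sections 2--3) sets up parabolic induction and introduces the quiver of a weight. Part~\ref{P2} (Sections 4--5) proves Theorem~\ref{ithm:fin}. Its main tool is a cubic identity that holds ``at infinity'' in every Harish-Chandra module. Part~\ref{P3} (Sections 6--7) treats diagonal Lie algebras.

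\part{Weight modules and quivers}\label{P1}

\section{Background}

In Parts~\ref{P1} and~\ref{P2}, $\mf g$ consists of finitary matrices indexed by a countably infinite set $\Omega$, and $\mf h$ is its diagonal subalgebra. In type $A$ we put $e_{yx}=E_{yx}$. In types $B,C,D$, the set $\Omega$ has an involution $x\mapsto -x$, with one fixed point $0$ in type $B$ and none otherwise, and
\[ e_{yx}=E_{yx}-\sigma_x\sigma_yE_{-x,-y}.\]
Here $\sigma_x=1$ in types $B,D$, and $\sigma_{-x}=-\sigma_x=\pm1$ in type $C$. The element $e_{yx}$ has weight $\ep_y-\ep_x$, where $\ep_{-x}=-\ep_x$. The elements $Y_{pq}=\sigma_qe_{p,-q}$ are symmetric in $p,q$ in type $C$ and antisymmetric in types $B,D$. We write $\nu_x$ for the coordinates of a weight $\nu$; in type $A$ they are defined up to a common constant.

A list of indices is \emph{free} if they are distinct, nonzero, and include no pair $x,-x$. In type $A$ this just means distinct. On a free set $F$ the $e_{yx}$ have the commutators of matrix units, and those with $x\ne y$ generate a subalgebra $\mf{sl}_F$. For a finite set $F$, symmetric in types $B,C,D$ and containing $0$ in type $B$, let $\mf g_F$ be the subalgebra supported on $F$.

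Let $U^0$ denote the centraliser of $\mf h$ in the enveloping algebra. We use the standard bijection $M\mapsto M_\nu$ between simple weight modules having the weight $\nu$ and simple $U^0$-modules on which $\mf h$ acts by $\nu$. The \emph{restricted tensor product} $\bigotimes_j(C_j,v_j)$ is spanned by the pure tensors whose $j$th entry is $v_j$ for almost all $j$.

\begin{lemma}\label{lem:tensor}
Let $\mf a=\mf h+\bigoplus_j\mf a_j$, where each $\mf a_j$ is finite dimensional semisimple or finitary simple, and $\mf h$ is an abelian subalgebra that contains their Cartan subalgebras and preserves their root spaces. The simple Harish-Chandra $\mf a$-modules are the products $\bigotimes_j(C_j,v_j)$ in which each $C_j$ is a simple Harish-Chandra $\mf a_j$-module and almost all the weight vectors $v_j$ span their weight spaces. Here $\mf h$ acts on $\bigotimes v_j$ by any weight extending those of the $v_j$.
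\end{lemma}

\begin{proof}
These products are simple and have finite dimensional weight spaces. Conversely, $U^0$ is generated by $\mf h$ and the commuting algebras $U(\mf a_j)^0$. A finite dimensional simple $U^0$-module is therefore a tensor product of simple $U(\mf a_j)^0$-modules, almost all of dimension one. Apply the bijection above.
\end{proof}

Given a height function $h$, assign degree $h(y)-h(x)$ to $e_{yx}$. Then $\mf n^-$, $\mf l$ and $\mf n$ are the parts of negative, zero and positive degree. We call the modules $L_h(C)$ \emph{induced}, and we call $C$ the \emph{top}. A simple weight module with a nonzero $\mf n$-invariant weight vector $v$ is induced, with top $U(\mf l)v$.

\begin{proposition}\label{prop:induced}
Let $M=L_h(C)$.
\begin{enumerate}
\item $C=M^{\mf n}$, and $M$ is a Harish-Chandra module if and only if $C$ is one.
\item Every weight space of $M$ lies in the top for a height function obtained from $h$ by merging finitely many fibres.
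\end{enumerate}
\end{proposition}

\begin{proof}
(1) An $\mf n$-invariant vector below the top degree generates a proper submodule, so it is zero. For $t\geq0$, define $\phi_t$ on the root lattice by letting $\phi_t(\ep_x)$ be $1$, $-1$ or $0$ according as $h(x)>t$, $h(x)<-t$, or neither. Each $\phi_t$ vanishes on the roots of $\mf l$ and is nonpositive on those of $\mf n^-$. If $\ep_y-\ep_x$ is a root of $\mf n^-$ and $s=\max(|h(x)|,|h(y)|)$, then $\phi_{s-1}$ is negative on it. For fixed $\beta$ we have $\phi_t(\beta)=0$ when $t\gg0$. Hence only finitely many PBW monomials in $U(\mf n^-)$ have weight congruent to $\beta$ modulo the root lattice of $\mf l$. The claim follows.

(2) Let $\nu$ be a weight of $M$. By the same argument, $M_\nu\subseteq U(\mf g_F)C$ for $F=h^{-1}[-k,k]$ and $k\gg0$. Change $h$ to $0$ on $F$.
\end{proof}

\begin{remark}
As in finite rank, one module can be induced from several parabolics. For a fixed $h$ it determines $C$. In general, by (2), two induced modules are isomorphic if and only if, after finitely many fibres are merged on each side, their tops have a common weight at which the $U^0$-modules agree.
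\end{remark}

Until the end of Part~\ref{P2}, $M$ is a simple Harish-Chandra $\mf g$-module. The vectors killed by a power of a root vector $e_\alpha$ form a submodule. So $e_\alpha$ is either injective or locally nilpotent on $M$, and $M$ is \emph{integrable} if the second always happens. The next lemma is the part of the theory in \cite{F,DMP,DP} that we need.

\begin{lemma}\label{lem:shadow}
\begin{enumerate}
\item Let $x,y,w$ be free. If $e_{wx}$ is injective, so is one of $e_{wy},e_{yx}$. If both of these are injective, so is $e_{wx}$.
\item Every free set is partitioned into totally ordered \emph{classes} with the following properties. If $x$ is in a higher class than $y$, then $e_{yx}$ is injective and $e_{xy}$ is locally nilpotent. Within a class, the root vectors are all injective (a \emph{cuspidal} class) or all locally nilpotent (an \emph{integrable} class).
\item If $M$ is not integrable, then $e_{ba}$ is injective for some free $a,b$.
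\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $e_{wy}$ and $e_{yx}$ are locally nilpotent, then so is $\exp(\operatorname{ad}e_{wy})e_{yx}=e_{yx}+e_{wx}$. This element commutes with $e_{yx}$, so $e_{wx}$ is locally nilpotent.

If both are injective and $\alpha=\ep_w-\ep_x$, then $\nu+k\alpha$ is a weight for every weight $\nu$ and every $k\geq0$. Were $e_\alpha$ locally nilpotent, it would kill a nonzero vector of weight $\nu+k\alpha$ for infinitely many $k$. Applying $e_{-\alpha}^k$ for large $k$ would give infinitely many eigenvalues of the $\mf{sl}_2$-Casimir on $M_\nu$, which is impossible.

(2) Write $x\rightsquigarrow y$ if $e_{yx}$ is injective, and $x>y$ if in addition $y\not\rightsquigarrow x$. Let $x>w$ and let $y$ be a third index. By (1), $x\rightsquigarrow y$ or $y\rightsquigarrow w$. In the first case either $x>y$, or $y\rightsquigarrow x$ and then $y>w$ by (1). The second case is symmetric. So $>$ induces a total order on classes of incomparable indices. Within a class $\rightsquigarrow$ is symmetric, and by (1) it holds for all pairs or for none.

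(3) Suppose that $e_{ba}$ is locally nilpotent for all free $a,b$. In type $C$, the first argument in (1) applies to $[e_{-a,x},e_{xa}]=2e_{-a,a}$. In type $B$, take a long root subalgebra $\mf{so}(6)$ involving $a$. It acts locally finitely. For $k\gg0$, any constituent with the weight $\nu+2k\ep_a$ also has the weight $\nu$. Only finitely many constituents have the weight $\nu$, so $e_{a0}$ is not injective.
\end{proof}

\section{The quiver of a weight}

\begin{defn}
Let $\nu$ be a weight of $M$. The quiver $Q(\nu)$ has vertex set $\Omega$, and an arrow $x\to y$ whenever $x\neq y$ and $e_{yx}M_\nu\neq0$. The \emph{interval} $[a,b]$ is the set of vertices on paths from $a$ to $b$. \emph{Components} are strongly connected components.
\end{defn}

Twisting $M$ by the automorphism $e_{yx}\mapsto-e_{xy}$ reverses all arrows, and we use the word ``dually'' for this symmetry. The annihilator of $M_\nu$ in $\mf g$ is a subalgebra, so
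\begin{equation}\label{eq:weak}
a\to b\ \text{ and }\ x\notin\{\pm a,\pm b,0\}\quad\Longrightarrow\quad a\to x\ \text{ or }\ x\to b.
\end{equation}
If $e_{yx}$ and $e_{xy}$ are both locally nilpotent root vectors, then $\mf{sl}_2$-theory shows that $x\to y$ exactly when $\nu+\ep_y-\ep_x$ is a weight.

\begin{proposition}\label{prop:height}
If all intervals of $Q(\nu)$ are finite, then $M$ is induced.
\end{proposition}

\begin{proof}
If there is no arrow then $M$ is trivial, so fix an arrow $a\to b$. Choose $r:\Omega\to\NN$ with finite fibres, and even in types $B,C,D$. Let $p(x)$ be the least value of $r$ at the start of a path ending at $x$. Let $q(x)$ be the least value of $r$ at the end of a path starting at $x$. Paths of length zero are allowed. Put $h=p-q$. Then $h$ does not increase along arrows, and it is odd in types $B,C,D$.

By \eqref{eq:weak}, $\min(p,q)$ is bounded. So $p$ and $q$ are both bounded on each fibre of $h$. The fibre therefore lies in finitely many intervals and is finite. Thus $h$ is a height function and $\mf nM_\nu=0$.
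\end{proof}

A weight is \emph{minimal} if its multiplicity is least among all weights of $M$. For the rest of this section $\nu$ is minimal. A total order on a free set is \emph{admissible} if it refines the order of the classes and $\nu_x$ is nondecreasing on each integrable class. For a finite ordered free set $F$, take the $\ep_y-\ep_x$ with $y>x$ as positive roots, and let $\Lambda_F^+$ be their $\NN$-span.

\begin{lemma}\label{lem:descent}
Let $F$ be finite and admissibly ordered. Suppose that $(\mu,\alpha)\in\NN$ for every simple root $\alpha$ inside an integrable class, and let $\eta\in\mu+\Lambda_F^+$. Then some product of the $e_{-\alpha}$, with $\alpha$ simple, maps $M_\eta$ injectively to $M_\mu$. In particular, every weight in $\nu+\Lambda_F^+$ is minimal.
\end{lemma}

\begin{proof}
Use induction on the height of $\eta-\mu$. If $e_{-\alpha}$ is injective for a simple root $\alpha$ occurring in $\eta-\mu$, apply it. Otherwise all the simple roots that occur lie in integrable classes. One of them has $(\eta-\mu,\alpha)>0$. Then $(\eta,\alpha)>0$, so $e_{-\alpha}$ is injective on $M_\eta$.
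\end{proof}

A simple root of $F$ is \emph{crossed} if it occurs in $\ep_y-\ep_x$ for some arrow $x\to y$ in $F$ with $y>x$.

\begin{lemma}\label{lem:minimal}
\begin{enumerate}
\item Let $F$ be finite and admissibly ordered. There is a weight $\eta\in\nu+\Lambda_F^+$ such that every crossed simple root occurs in $\eta-\nu$.
\item Within an integrable class, $x\to y\to w$ and $x\neq w$ imply $x\to w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a weight $\eta\in\nu+\Lambda_F^+$ for which as many simple roots as possible occur in $\eta-\nu$. Suppose that $\alpha$ does not occur. Let $\mf n_\alpha\subset\mf{sl}_F$ be spanned by the positive root vectors whose roots contain $\alpha$. By the choice of $\eta$, it kills $M_\eta$. By Lemma~\ref{lem:descent} and minimality, $M_\nu$ is the image of $M_\eta$ under a product of elements that normalise $\mf n_\alpha$. So $\mf n_\alpha M_\nu=0$, and $\alpha$ is not crossed.

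(2) By $\mf{sl}_2$-theory, the map $e_{yx}:M_\nu\to M_{\nu+\ep_y-\ep_x}$ is injective or surjective. It is nonzero and $\nu$ is minimal, so it is injective. The same holds for $e_{wy}$. Hence a simple $\mf{sl}_{\{x,y,w\}}$-constituent with the weight $\nu$ also has the weights $\nu+\ep_y-\ep_x$ and $\nu+\ep_w-\ep_y$. Its weights are the lattice points all of whose coordinates lie between two fixed bounds. So $\nu+\ep_w-\ep_x$ is one of them.
\end{proof}

\begin{lemma}\label{lem:five}
Let $F$ be finite and admissibly ordered, and let $y_1<\dots<y_5$ lie in distinct classes of $F$. Then some simple root occurring in $\theta=\ep_{y_5}-\ep_{y_1}$ is not crossed.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:minimal}(1) gives a weight $\eta\in\nu+\theta+\Lambda_F^+$. Let $G=\{y_1,\dots,y_5\}$. The negative root vectors of $\mf{sl}_G$ are injective and the positive ones are locally nilpotent.

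Only finitely many weights lie in $\eta+\Lambda_G^+$. Indeed, above each of them there is a singular vector for $\mf{sl}_G$, and its Casimir eigenvalue occurs on the finite dimensional space $M_\eta$. Each eigenvalue allows only finitely many highest weights in the lattice coset.

Let $\lambda$ be maximal among these weights. The positive root vectors of $\mf{sl}_G$ kill $M_\lambda$. Both $\lambda$ and $\lambda-\theta$ are minimal, so $M_{\lambda-\theta}=e_{-\theta}M_\lambda$. Let $\alpha=\ep_{y_j}-\ep_{y_i}$ with $2\leq i<j\leq4$. Then $e_\alpha$ commutes with $e_{-\theta}$, so it kills $M_{\lambda-\theta}$. For $0\neq v\in M_\lambda$, the vector $w=e_{y_1y_i}e_{y_jy_5}v$ is nonzero, has weight $\lambda-\theta+\alpha$, and is killed by $e_\alpha$. Thus
\[ 0=e_\alpha e_{-\alpha}w=\bigl((\lambda,\alpha)+2\bigr)w.\]
So $(\lambda,\alpha)=-2$ for all three choices of $\alpha$. This is impossible, since one of them is the sum of the other two.
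\end{proof}

Call a free set $P$ an \emph{upper end} of $Q(\nu)$ if every vertex has only finitely many arrows into $P$, and only finitely many vertices of $P$ receive an arrow from outside $P$. \emph{Lower ends} are defined dually.

\begin{proposition}\label{prop:ends}
Let $\nu$ be minimal. If $\Omega$ is the union of an upper end, a lower end and a finite set, then $M$ is induced.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:height} and duality, it suffices to show that only finitely many vertices of an upper end $P$ can be reached from a given vertex. Suppose not. Paths enter $P$ through a finite set, so infinitely many vertices can be reached inside $P$ from one vertex. K\"onig's lemma gives a path $x_1\to x_2\to\cdots$ of distinct vertices of $P$.

We have $x\to y$ whenever $x$ is in a higher class than $y$, or in the same cuspidal class. So each vertex of $P$ has only finitely many vertices of $P$ in lower classes, and cuspidal classes are finite.

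If $P$ has finitely many classes, the path eventually stays in the highest one, which is integrable. By Lemma~\ref{lem:minimal}(2), some $x_i$ then has infinitely many arrows into $P$, a contradiction.

Otherwise all classes are finite, and an admissible order identifies $P$ with $\NN$. The path crosses every simple root above $x_1$. This contradicts Lemma~\ref{lem:five} for a long initial segment of $P$.
\end{proof}

The following condition will hold automatically in Part~\ref{P3}.

\begin{defn}
The module $M$ \emph{has twins} if there is a finite-to-one map $x\mapsto x'$, defined for almost all $x\in\Omega$ and with $x,x'$ free, such that each vector of $M$ is killed by $e_{xx'}$ and $e_{x'x}$ for almost all $x$.
\end{defn}

\part{Finitary Lie algebras}\label{P2}

\section{Non-integrable modules}

Finite dimensionality of the weight spaces forces the following identity.

\begin{lemma}\label{lem:cubic}
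Let $a,b,y$ be free and let $v\in M$. For almost all $x$,
\[ e_{bx}\,(e_{by}e_{xa}-e_{ba}e_{xy})\,v=0.\]
\end{lemma}

\begin{proof}
We may assume that $v\in M_\nu$. For $x$ with $a,b,y,x$ free, put $A_x=e_{bx}e_{xa}$ and $D_x=e_{bx}e_{xy}$. The operator in the statement is $[A_x,D_x]$, and $[A_w,D_x]=0$ for $w\neq\pm x$.

The space $W=M_\nu\oplus M_{\nu+\ep_b-\ep_y}$ contains $v$ and every $D_xv$. All the $A_x$ have the same weight, so their restrictions to $W$ lie in a finite dimensional space. Hence, for almost all $x$, the operator $A_x$ agrees on $W$ with a linear combination $A$ of the $A_w$ with $w\neq\pm x$. Then $A_xD_xv=AD_xv=D_xAv=D_xA_xv$.
\end{proof}

A \emph{minor} is an element $e_{iy}e_{jw}-e_{iw}e_{jy}$ with $i,j,y,w$ free. Bracketing with a root vector replaces any one index by a new one. So if one minor annihilates $M$, they all do.

\begin{lemma}\label{lem:minors}
If $M$ is not integrable and the minors annihilate $M$, then $M$ is multiplicity-free.
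\end{lemma}

\begin{proof}
In types $B,D$, the operator $Y_{iy}Y_{jw}$ on free indices is symmetric in $y,w$ and antisymmetric in $i,y$. It is therefore zero. Taking $Y_{jw}$ injective, by Lemma~\ref{lem:shadow}(3), we find that $Y_{iy}$ acts as zero. Then $M$ is trivial, so these types do not occur.

In types $A,C$, fix a weight $\nu$. For large $F$, the space $M_\nu$ is simple over $U(\mf g_F)^0$, so it is a weight space of a simple $\mf g_F$-subquotient $N$ of $M$. By Duflo's theorem \cite{Du}, $N$ has the same annihilator as a simple highest weight module $L(\lambda)$. It is enough to show that $L(\lambda)$ is multiplicity-free. For then $U(\mf g_F)^0$ acts on $N$ by commuting operators, and $\dim M_\nu=1$.

Order the indices in the standard way, as $1,\dots,r$ or as $1,\dots,r,-r,\dots,-1$, with $r\geq6$. The highest weight vector $v$ is killed by $e_{pq}$ when $p$ precedes $q$. Let $p,q,s,t$ be free and listed in this order. The minors give
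\[ e_{qp}e_{ts}v=e_{tp}e_{qs}v=0,\qquad e_{tp}e_{sq}v=e_{tq}e_{sp}v.\]
Apply $e_{pq}e_{st}$ to the first equation and $e_{pt}e_{qs}$ to the second. We obtain
\begin{equation}\label{eq:hw}
(\lambda_p-\lambda_q)(\lambda_s-\lambda_t)=0,\qquad(\lambda_p-\lambda_t+1)(\lambda_q-\lambda_s)=0.
\end{equation}

In type $A$, the first equation says that $\lambda_i\neq\lambda_{i+1}$ for at most two values of $i$, which are adjacent. If one of them satisfies $2\leq i\leq r-2$, the second equation gives $\lambda_1-\lambda_r=-1$. So, up to a constant, $\lambda=(-1,\dots,-1,c,0,\dots,0)$. Then $L(\lambda)$ is a subquotient of the multiplicity-free module spanned by the monomials $z^{\lambda+\beta}$, with $\beta$ in the root lattice and $e_{pq}=z_p\,\partial/\partial z_q$.

In type $C$, the $2\times2$ minors of the symmetric matrix $(Y_{pq})$ on a free set $P$ span a simple $\mf{sl}_P$-module. So they all vanish, and $Y_{pq}^2=Y_{pp}Y_{qq}$. For $1\leq i<j\leq r$ this gives $e_{ji}^2v=0$, so $\lambda_i-\lambda_j\in\{0,1\}$. With the type $A$ conclusion, this leaves
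\[ \lambda=(c+1,c,\dots,c),\qquad (c,\dots,c),\qquad\text{or}\qquad(c,\dots,c,c-1).\]
Now use \eqref{eq:hw}. The indices $(2,3,-5,-4)$ give $c\in\{0,-\frac12\}$. The indices $(1,2,3,-4)$ give $c=0$ in the first shape, and $(2,r,-4,-3)$ give $c=-\frac12$ in the third. So $L(\lambda)$ is trivial, natural, or one half of the oscillator representation. All of these are multiplicity-free.
\end{proof}

\begin{proposition}\label{prop:nonint}
Suppose that $M$ is not integrable. Then $M$ is induced or multiplicity-free. If $M$ has twins, it is induced.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minors}, we must show that $M$ is induced if either the minors do not annihilate it or it has twins. Fix free $a,b$ with $e_{ba}$ injective. Among the $x$ with $a,b,x$ free, let
\[ P=\{x: e_{bx}\text{ is injective}\},\qquad P'=\{x: e_{xa}\text{ is injective}\}.\]
By Lemma~\ref{lem:shadow}(1), $P\cup P'$ is cofinite in $\Omega$. We claim:
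\begin{equation}\label{eq:vanish}
\text{for all $c\in\Omega$ and $v\in M$, we have $e_{xc}v=0$ for almost all $x\in P$.}
\end{equation}

Let $\widetilde M=\prod_{x\in P}M\big/\bigoplus_{x\in P}M$, and define $T_c:M\to\widetilde M$ by $T_cv=(e_{xc}v)_x$. The claim is that every $T_c$ is zero. Under commutators with $\mf g$, the $T_c$ transform like the basis of the conatural module. In particular $\bigcap_c\ker T_c$ is a submodule of $M$, and if one $T_c$ is zero then all are.

\emph{Suppose that the minors do not annihilate $M$.} Since $e_{bx}$ is injective for $x\in P$, Lemma~\ref{lem:cubic} gives $e_{ba}T_y=e_{by}T_a$. Replacing indices one at a time by brackets, we get
\begin{equation}\label{eq:swap}
e_{jw}T_c=e_{jc}T_w\qquad\text{for all free }j,w,c.
\end{equation}
Choose $i,j,y,w$ so that $a,b,i,j,y,w$ are free, and let $m=e_{iy}e_{jw}-e_{iw}e_{jy}$. We show that $T_cm=0$ for every $c$.
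\begin{itemize}
\item If $i,j,y,w,c$ are free, then by \eqref{eq:swap} the product $e_{iy}e_{jw}T_c$ is symmetric in $c,y$ and in $c,w$. So it is symmetric in $y,w$, and $T_cm=mT_c=0$. In particular $T_am=0$.
\item If $c\in\pm\{i,j,y,w\}$, then $e_{ba}T_cm=e_{bc}T_am=0$, and $e_{ba}$ is injective on $\widetilde M$.
\item In type $B$, $T_0=-[e_{a0},T_a]$, and $e_{a0}$ commutes with $m$.
\end{itemize}
So the submodule $\bigcap_c\ker T_c$ contains $mM\neq0$. It is therefore all of $M$.

\emph{Suppose that the minors annihilate $M$ and that $M$ has twins.} Fix $v\ne0$. For almost all $x\in P$, the element $e_{x'x}$ is not injective, so $e_{bx'}$ is injective by Lemma~\ref{lem:shadow}(1). For almost all $x$ we also have $e_{bx'}e_{xa}v=e_{ba}e_{xx'}v=0$. Hence $T_a=0$. This proves \eqref{eq:vanish} in both cases.

Let $\nu$ be minimal. By \eqref{eq:vanish}, each vertex of $Q(\nu)$ has only finitely many arrows into $P$. Taking $c=a$ shows that $P\cap P'$ is finite. In types $B,C,D$, taking $c=-b$ shows that $P\cap(-P)$ is finite.

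For almost all $x\in P$, the element $e_{xa}$ kills $M_\nu$ and $M_{\nu+\ep_b-\ep_a}$, and in type $C$ also $M_{\nu+2\ep_b}$. Take such an $x$, a vector $v\in M_\nu$, and $y\in P'$ with $y\neq\pm x$. Then
\[ 0=e_{xa}\,e_{bx}e_{ya}e_{xy}v=-e_{ba}e_{ya}e_{xy}v,\]
so $e_{xy}v=0$. In type $C$ we also have
\[ 0=e_{xa}\,e_{bx}^2e_{x,-x}v=-2e_{bx}e_{ba}e_{x,-x}v,\]
so $e_{x,-x}v=0$. Thus almost no vertex of $P$ receives an arrow from $P'$. After deleting finitely many elements, $P$ is an upper end. Dually, a cofinite subset of $P'$ is a lower end. Now apply Proposition~\ref{prop:ends}.
\end{proof}

\section{Integrable modules}

Write $V(\lambda)$ for the finite dimensional simple module of highest weight $\lambda$. We need two facts about it. First, $\bigoplus_\lambda V(\lambda)$ is a domain under the Cartan product, so
\begin{equation}\label{eq:cartan}
\dim V(\lambda+\lambda')_{\eta+\eta'}\geq\dim V(\lambda)_\eta\qquad\text{whenever $\eta'$ is a weight of $V(\lambda')$}.
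\end{equation}
The second is the type $A$ case of a theorem of Berenstein and Zelevinsky.

\begin{theorem}[\cite{BZ}]\label{thm:BZ}
Let $\lambda,\nu$ be dominant weights of $\mf{sl}(r)$ such that every simple root has positive coefficient in $\lambda-\nu$. If $\dim V(\lambda)_\nu=1$, then $V(\lambda)$ is a symmetric power of the natural module or of its dual.
\end{theorem}

Let $M$ be integrable and nontrivial, and let $\mu$ be a weight. For large $F_0$ the space $M_\mu$ is simple over $U(\mf g_{F_0})^0$, so $U(\mf g_{F_0})M_\mu$ is a nontrivial simple module. We take $\mf g_{F_0}$ of rank at least $4$. Let $v$ be a highest weight vector of this module, and let $\nu$ be its $\mf h$-weight. Every $\mf g_{F_0}$-constituent of $M$ with the weight $\nu$ also has the weight $\mu$. Hence $M_\nu=\FF v$. In particular $\nu$ is minimal, and $V_F=U(\mf{sl}_F)v$ is simple for every finite free set $F$.

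By Lemma~\ref{lem:minimal}(2), the arrows of $Q(\nu)$ are transitive on any free set. So the components of the subquiver on a free set are \emph{cliques}: any two of their vertices are joined in both directions.

\begin{lemma}\label{lem:clique}
Let $P$ be a free set.
\begin{enumerate}
\item If $a,b\in P$ and $a\to x\to b$ for infinitely many $x\in P$, then $P$ contains an infinite clique.
\item If $P$ contains an infinite clique, then either all the $V_F$ with $F\subset P$ are symmetric powers of the natural module, or all are symmetric powers of its dual.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, for any $k$, we can choose such vertices $x_1,\dots,x_k$ so that $a,x_1,\dots,x_k,b$ lie in distinct components. The subquiver on this set $F$ is acyclic. So $v$ is a highest weight vector for an ordering of $F$ that starts with $a$ and ends with $b$, and $\nu_a>\nu_{x_i}>\nu_b$. Therefore $\nu-\theta$ is dominant, where $\theta=\ep_a-\ep_b$. By \eqref{eq:cartan}, $\dim M_{\nu-\theta}\geq\dim V(\theta)_0=k+1$. As $k$ is arbitrary, this is a contradiction.

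(2) Let $K$ be an infinite component of $P$, and let $F\subset K$ be finite with $|F|\geq3$. No root vector of $\mf{sl}_F$ kills $v$, so Theorem~\ref{thm:BZ} applies to $V_F$. Its two alternatives are exclusive and pass to subsets. Dualising if necessary, we may assume that all these $V_F$ are symmetric powers of the natural module. Then $v$ is a monomial involving every variable. So there is a constant $s$ with $\nu_x-s\in\ZZ_{\geq1}$ for all $x\in K$. The highest weight of $V_F$ is $(s+l,s,\dots,s)$, where $l\geq|F|$.

Let $a\in P\smallsetminus K$. If there were no arrow from $K$ to $a$, then $V_{F\cup\{a\}}$ would have highest weight $(\nu_a,s+l,s,\dots,s)$. This is not dominant for large $F$. So there is an arrow from $K$ to $a$, and hence none from $a$ to $K$. The highest weight of $V_{F\cup\{a\}}$ is then $\lambda=(s+l,s,\dots,s,\nu_a)$.

Suppose that $\nu_a\neq s$, and let $\theta$ be the highest root. Then $\lambda-\theta$ is dominant, and for fixed $x\in F$ the module $V(\lambda-\theta)$ has the weight $\nu+\ep_a-\ep_x$. By \eqref{eq:cartan}, this weight has multiplicity at least $|F|$ in $M$, for every $F$. So $\nu_a=s$.

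Finally, let $G\subset P\smallsetminus K$ be finite. The highest weight of $V_{F\cup G}$ begins with $(s+l,s,\dots,s)$. Its other entries are at most $s$ and have average $s$, so they all equal $s$.
\end{proof}

\begin{proposition}\label{prop:int}
Suppose that $M$ is integrable. In types $B,C,D$, it is induced or it is the natural module. In type $A$, it is induced or multiplicity-free, and it is induced if it has twins.
\end{proposition}

\begin{proof}
The trivial module is induced, so we keep the notation above.

\emph{Type $A$.} Suppose that $M$ is not induced. By Proposition~\ref{prop:height}, some interval is infinite. By transitivity and Lemma~\ref{lem:clique}, there is an infinite component $K$, and $M=\bigcup_FV_F$ is multiplicity-free. If $M$ had twins, some $x\in K$ would not be joined to $x'$ in either direction. But then \eqref{eq:weak} puts $x'$ in the clique $K$, a contradiction.

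\emph{Types $B,C,D$.} There is no infinite free clique. If there were, split it into infinite sets $K_1$ and $K_2$. Apply Lemma~\ref{lem:clique}(2) to $K_1\cup K_2$ and to $K_1\cup(-K_2)$. For a triple $F\subset K_2$, the nontrivial module $V_F$ would be a symmetric power of both the natural module and its dual.

Choose a maximal free set $P$ with $\nu_x\geq0$ for $x\in P$. Suppose first that $\nu=t\ep_w$ with $w\in P$. Then $w\in F_0$. The vector $v$ is extremal for $\mf g_{F_0}$, so it is killed by $\mf g_{F_0\smallsetminus\{\pm w\}}$ and by the root vectors $e_{wx}$ with $x\in F_0$. The Weyl group of the indices other than $\pm w$ preserves $\FF v$. So the same statements hold for every $F\supseteq F_0$, and $U(\mf g_F)v=V(t\omega_1)$. If $t\geq2$, then \eqref{eq:cartan} shows that $(t-2)\ep_w$ has multiplicity at least $\dim V(2\omega_1)_0$, which is unbounded. So $t=1$ and $M$ is natural.

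Otherwise at least two indices $w\in P$ have $\nu_w>0$. Given one of them, choose another, $w'$. Then $x\to-w'$ for all $x\in P\smallsetminus\{w'\}$. By Lemma~\ref{lem:clique}(1), $w$ has only finitely many arrows into $P$.

Now fix two such indices $w,w'$. Let $c\to x$, with $\nu_c\leq0$ and $x\in P\smallsetminus\{w,w'\}$. Interchanging $w$ and $w'$ if necessary, assume that $c\neq-w$. The weight $\nu+\ep_x-\ep_c$ pairs positively with the root $\ep_w-\ep_c$. So $\nu+\ep_x-\ep_w$ is a weight, and $w\to x$. Only finitely many $x$ receive an arrow from $w$ or $w'$. Hence $P$ is an upper end. Since $x\to y$ is equivalent to $-y\to-x$, the set $-P$ is a lower end. Apply Proposition~\ref{prop:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:fin}]
By Propositions~\ref{prop:nonint} and~\ref{prop:int}, every simple Harish-Chandra module is induced or multiplicity-free. By Proposition~\ref{prop:induced} and Lemma~\ref{lem:tensor}, the induced Harish-Chandra modules are exactly those in (1).
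\end{proof}

\begin{example}
Infinitely many Levi factors are needed. In type $A$, let all fibres of $h$ have two elements, and place a simple cuspidal $\mf{sl}_2$-module on each. Then $L_h(C)$ is a Harish-Chandra module with infinitely many cuspidal classes. We will see that this cannot happen for diagonal Lie algebras.
\end{example}

\part{Diagonal Lie algebras}\label{P3}

\section{Stalks and a category equivalence}

Let $\bigcup_kM_{n^k}(\FF)$ act on the space with basis $X$, as in the introduction. Its traceless elements form $\mf{sl}(n^\infty)$.

For the other two algebras, define $x\mapsto-x$ on sequences and on words by the substitution $i\mapsto n+1-i$. We apply it either to all letters or, if $n$ is even, to the first letter only. Put $\sigma_x=1$ in the orthogonal case. In the symplectic case $n$ is even, and $\sigma_x=\pm1$ according as the first letter of $x$ is at most $n/2$ or not. The elements of $\bigcup_kM_{n^k}(\FF)$ that are skew for the form $\langle x,y\rangle=\sigma_x\delta_{x,-y}$ constitute $\mf{so}(n^\infty)$ or $\mf{sp}(n^\infty)$.

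Weights always refer to the subalgebra $\mf h$ of diagonal matrices in $\mf g_\infty$. The two conventions for $-x$ give two choices of $\mf h$, and we treat both. Other Cartan subalgebras are not considered here.

Define the finitary matrices $e_{yx}$, for $x,y\in X$, by the formulas of Section~2. The stalk $\mf g_O$ is generated by the $e_{yx}$ with $x\neq y$ in the tail class $O$. For a block $B$, define $\mf s_B$ in the same way. We identify $O$ with $-O$ and $B$ with $-B$, since they give the same algebra. The stalks are as follows.
\begin{itemize}
\item For $\mf{sl}(n^\infty)$, they all have type $A$.
\item If the involution changes all letters, they have type $A$, except for one stalk of type $B$ when $n$ is odd.
\item If it changes only the first letter, they all have type $C$ or $D$.
\end{itemize}
Smoothness at one level implies it at all lower levels, so from now on we assume that $n^k\geq7$. Then each $\mf s_B$ is simple.

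Let $\Pi_k=\prod_B\mf s_B$, the product being over all $k$-blocks. It is a Lie algebra of matrices indexed by $X$, and $\Pi_k\subset\Pi_{k+1}$. Put $\mf g[k]=\mf g_\infty\cap\Pi_k$, so that $\mf g_\infty=\bigcup_k\mf g[k]$. The elements of $\mf g[k]$ depend on the tail in a locally constant way. Such functions separate points, so $\mf g[k]$ maps onto every finite subproduct of $\Pi_k$. The same is true of the diagonal subalgebras.

\begin{lemma}\label{lem:support}
Let $M$ be a weight $\mf g_\infty$-module and let $v\in M$. For each $k$ there is a finite set $S$ of $k$-blocks such that every element of $\mf g[k]$ vanishing on $S$ kills $v$.
\end{lemma}

\begin{proof}
We may assume that $v$ has weight $\lambda$. Let $A$ be the algebra of locally constant functions of the tail $t$ after position $k$. For words $u,w$ of length $k$ and $f\in A$, put $e_{uw}(f)=\sum_tf(t)e_{ut,wt}$.

Suppose that $w\neq\pm u$. Since $e_{wu}=\pm e_{-u,-w}$ in the orthogonal and symplectic cases, we may also assume there that $u\neq-u$. Choose a word $u'\notin\{\pm u,\pm w\}$, and put $H(g)=e_{uu}(g)-e_{u'u'}(g)\in\mf h$. Then $[H(g),e_{uw}(f)]=e_{uw}(gf)$, so
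\[ e_{uw}(gf)v=\bigl(H(g)-\lambda(H(g))\bigr)\,e_{uw}(f)v.\]
Thus $\{f: e_{uw}(f)v=0\}$ is an ideal of $A$. It has finite codimension, because $e_{uw}(1)v$ is a finite sum of weight vectors. So it consists of the functions vanishing on a finite set of tails.

Let $S$ be the union of these sets over all $u,w$, made symmetric. If $\mf g_\infty=\mf{so}(n^\infty)$ with $n$ odd, also add the tail fixed by the involution. An element of $\mf g[k]$ vanishing on $S$ is a finite sum of elements, each constant on a small cylinder $U$ disjoint from $S$ and zero outside $U\cup-U$. Each such element lies in the Lie algebra generated by the $e_{uw}(1_U)$ with $w\neq\pm u$. These kill $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:equiv}]
Let $M$ be a weight $\mf g_\infty$-module, and take $v,k,S$ as in Lemma~\ref{lem:support}. The elements vanishing on $S$ form an ideal of $\mf g[k]$. So $\mf g[k]$ acts on $U(\mf g[k])v$ through $\prod_{B\in S}\mf s_B$. We extend the action to $\Pi_k$ by letting an element act on $v$ as any element of $\mf g[k]$ that agrees with it on $S$. The result does not change when $S$ or $k$ is increased. Restricting from $\bigcup_k\Pi_k$ gives a smooth module over
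\[ \bigcup_k\bigoplus_B\mf s_B=\bigoplus_O\mf g_O.\]

Conversely, on a smooth module, an element $(s_B)\in\Pi_k$ acts by $\sum_Bs_B$, and this sum is finite on each vector. Restricting gives a $\mf g_\infty$-module. The two constructions are inverse to each other. On any finite set of vectors, each element of one Lie algebra acts as some element of the other, and diagonal elements can be matched with diagonal elements. So the two structures have the same homomorphisms and the same weight spaces.
\end{proof}

\section{Classification of simple Harish-Chandra modules}

One more property of the quiver of a weight is needed.

\begin{lemma}\label{lem:twins}
Let $M$ be a simple Harish-Chandra module over a finitary $\mf g$, let $\nu$ be minimal, and let $K$ be a finite free component of $Q(\nu)$. Then any two vertices of $K$ are joined by an arrow in at least one direction.
\end{lemma}

\begin{proof}
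Order $K$ admissibly. Every simple root is crossed. So Lemma~\ref{lem:minimal}(1) gives a weight $\eta\in\nu+\Lambda_K^+$ such that every simple root occurs in $\eta-\nu$.

Suppose that $x,y\in K$ are not joined. Then they lie in one integrable class and $\nu_x=\nu_y$. Let $G$ be the set of all elements of that class of $K$ with the same coordinate, and let $\theta$ be the highest root of $\mf{sl}_G$. Lemma~\ref{lem:descent} applies with $\mu=\nu+\theta$, so $\nu+\theta$ is a weight. Conjugating by the Weyl group of $\mf{sl}_G$, we see that $\nu+\ep_y-\ep_x$ is a weight. So $x\to y$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:diag}
Let $\mf g_\infty$ be $\mf{sl}(n^\infty)$, $\mf{so}(n^\infty)$ or $\mf{sp}(n^\infty)$. The simple Harish-Chandra $\mf g_\infty$-modules are exactly the restricted tensor products $\bigotimes_O(M_O,v_O)$ along weight vectors with the following properties.
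\begin{enumerate}
\item Each $M_O$ is either the natural module of a stalk of type $B$, $C$ or $D$, or a Harish-Chandra module $L_h(C)$ with $v_O\in C$, where almost all fibres of $h$ have at most one element. In types $C$ and $D$, the second alternative means that $M_O$ is trivial.
\item For almost all $O$, the second alternative holds with $h$ injective. Thus $v_O$ is a highest weight vector.
\item For each $k$, almost all $k$-blocks $B$ satisfy $\mf s_Bv_O=0$, where $O$ is the class containing $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tensor}, such a product is a simple Harish-Chandra module over $\bigoplus_O\mf g_O$. Each element of the enveloping algebra commutes with $\mf s_B$ for almost all $k$-blocks $B$. So (3) is equivalent to smoothness, and Theorem~\ref{ithm:equiv} applies.

Conversely, by the same two results, every simple Harish-Chandra $\mf g_\infty$-module is a product $\bigotimes(M_O,v_O)$ satisfying (3). Almost all $v_O$ span their weight spaces. After changing finitely many, we may assume that the weight $\nu_O$ of each $v_O$ is minimal. Fix $k$, and call a $k$-block $B\subset O$ \emph{quiet} if $\mf s_B$ kills the $\nu_O$-weight space. Almost all blocks are quiet.

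By smoothness, each $M_O$ has twins: take $x'$ in the block of $x$. By Propositions~\ref{prop:nonint} and~\ref{prop:int}, $M_O$ is induced or it is a natural module of type $B$, $C$ or $D$. A natural factor has a block that is not quiet, so there are only finitely many natural factors. For each other factor, Proposition~\ref{prop:induced}(2) gives a height function $h$ that does not increase along the arrows of $Q(\nu_O)$.

\emph{Stalks of type $C$ or $D$.} Suppose that there is an arrow $a\to b$, and let $B=-B$ be a quiet block not containing $a$ or $b$. By \eqref{eq:weak}, applied repeatedly, either $x\to b$ for all $x\in B$ or $a\to x$ for all $x\in B$. Since $h$ is odd, $|h|\leq\max(|h(a)|,|h(b)|)$ on $B$. There are infinitely many such blocks, but $h$ has finite fibres. So there are no arrows and $M_O$ is trivial.

\emph{Stalks of type $A$ or $B$.} Each component lies in a fibre of $h$, so it is finite. It is also free, unless it lies in the zero fibre of the stalk of type $B$.

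We claim that a free component $K$ with $|K|\geq2$ meets no quiet block. Suppose that $x\in K$ lies in a quiet block $B$. Take arrows $a\to x\to b$ in $K$, and choose $y\in B$ outside $\{\pm a,\pm b,\pm x,0\}$. The vertices $x$ and $y$ are not joined, so \eqref{eq:weak} gives $a\to y\to b$. Hence $y\in K$, which contradicts Lemma~\ref{lem:twins}.

So in all the stalks together, only finitely many components have more than one vertex. Split each fibre of $h$ into its components, and order these compatibly with the arrows. In type $B$, do this symmetrically and leave the zero fibre alone. After renumbering we obtain height functions satisfying (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:sl}]
Start from Theorem~\ref{thm:diag}, and apply Fernando's theorem to the finitely many fibres with more than one element. By induction in stages, we may assume that these fibres carry cuspidal modules. This gives data (1) and (2) of Theorem~\ref{ithm:sl}, and the weight of the top gives the function $\lambda$. Conversely, any such orders, intervals and function give a product satisfying (1) and (2) of Theorem~\ref{thm:diag}. It remains to show that $\mf s_B$ kills a nonzero weight vector $v$ of the top if and only if $B$ lies in an interval on which $\lambda$ is defined and constant.

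Suppose that $\mf s_Bv=0$, and let $x$ and $y$ be the highest and lowest elements of $B$. They lie in one integrable class, so neither belongs to a cuspidal interval. If $w$ lies strictly between them, then $e_{xw}$ and $e_{wy}$ lie in $\mf n$, and $e_{wx}=[e_{wy},e_{yx}]$ also kills $v$. So $w$ is in no cuspidal interval and $\lambda(w)=\lambda(x)=\lambda(y)$.

Conversely, let $x>y$ be adjacent, with $\lambda(x)=\lambda(y)$. Then $e_{yx}v$ is killed by $\mf n$, so it is zero by Proposition~\ref{prop:induced}(1). Hence $v$ is killed by $\mf{sl}_F$ for every finite interval $F$ on which $\lambda$ is defined and constant.
\end{proof}

\begin{example}
Take $\lambda(x)=t$ at one point $x$, placed highest in its tail class, and $\lambda=0$ elsewhere. For $t=1$ we get a natural representation from \cite{HS}. For $t\notin\ZZ$ we get the module of the introduction.

For a module spread over infinitely many tail classes, choose one $k$-block $B_k$ for each $k$, all in different classes. Place $B_k$ highest in its class, and let $\lambda$ be the indicator function of $\bigcup_kB_k$. The resulting module is the restricted tensor product of the exterior powers $\bigwedge^{n^k}$ of the corresponding natural representations.
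\end{example}

\begin{example}
Let $n$ be even, and let the involution change only the first letter. By Theorem~\ref{thm:diag}, the simple Harish-Chandra modules over $\mf{so}(n^\infty)$ and $\mf{sp}(n^\infty)$ are the finite tensor products of natural representations at distinct tail classes. They are parameterised by finite sets of tails.
\end{example}

\end{document}
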